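\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\gr{\operatorname{gr}}
\def\rDelta{\overline{\Delta}}
\newcommand{\demph}[1]{{\sl #1}}

\title{Positive bases for connected Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebras, positive bases, structure constants, polynomial growth, simplices}

\begin{document}

\begin{abstract}
 Every graded connected Hopf algebra of polynomial growth over $\Q$ has a basis in which
 both the product and the coproduct have nonnegative structure constants.
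 Such a basis cannot always be chosen homogeneous, but it can be after one central primitive
 variable is adjoined and the grading is rescaled.
\end{abstract}

\maketitle

\section*{Introduction}

The Hopf algebras of combinatorics and representation theory usually come with a basis in which
the product and coproduct have nonnegative structure constants.
The Schur functions are the classical example, and Zelevinsky characterized them by positivity
and self-duality in 1981~\cite{Zel}.
The 1990s brought Lusztig's canonical bases~\cite{Lus} and the Hopf algebras of Malvenuto and
Reutenauer~\cite{MR} and of Loday and Ronco~\cite{LR}, whose bases are the vertices of the
permutahedra and associahedra.
More recently, Diaconis, Pang, and Ram used such bases to build Markov chains~\cite{DPR}.
There is no agreed definition of a combinatorial Hopf algebra (see~\cite{Foi}), but a positive
basis is the least one needs if the structure constants are to count anything.

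Structures that are constructed algebraically come with no such guarantee.
Forcey, Lauve, and Sottile obtained a Hopf module on the vertices of the multiplihedra by
transport along a comodule isomorphism, and found a negative coefficient in its
action~\cite[Section~4.2]{FLS}.
This suggests a general question.
Is positivity a restriction on a Hopf algebra, or is it only a matter of choosing the basis?

The closest earlier results show that positivity, combined with another condition, is very
restrictive.
Zelevinsky's self-dual Hopf algebras are all tensor products of copies of the symmetric
functions.
Lu, Yan, and Zhu~\cite{LYZ} proved that a finite-dimensional Hopf algebra with a basis in which
all structure maps, including the antipode, are nonnegative comes from a factorization of a
finite group (see also~\cite{CJ}).
Positivity of a product alone is studied in~\cite{GLT}.

We answer the question for graded connected Hopf algebras of polynomial growth.
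Besides enveloping algebras and their duals, this class contains algebras that are neither
commutative nor cocommutative, and some that are not enveloping algebras even as
rings~\cite{BGZ}.
The answer has three parts.
Our main result, Theorem~\ref{thm:main} with its corollary, is that every Hopf algebra $H$ in
this class has a positive basis.
Theorem~\ref{thm:counter} gives an $H$ in this class that has no homogeneous positive basis.
Theorem~\ref{thm:stable} shows that $H\otimes\Q[x]$, suitably graded, always has a homogeneous
one, in which every structure constant between positive degrees that the grading allows is
strictly positive.

Section~\ref{sec:basic} produces bases whose structure constants have arbitrary signs but
controlled size, and Section~\ref{sec:counter} presents the counterexample.
In Section~\ref{sec:simplices} we surround each power $x^n$ of a central primitive element by a
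simplex, in such a way that the product and coproduct both contract these simplices.
Their vertices form the homogeneous basis.
In Section~\ref{sec:inhom} we translate the simplices by polynomials in $x$, which allows us to
use an element $x$ that is already present in $H$.
Our structure constants are rational, and we do not make them integral.
For Hopf algebras of faster growth, our construction gives positivity only through a prescribed
degree (Remark~\ref{rem:growth}).

\section{Basic Algebraic Data}\label{sec:basic}

We first fix terminology.
We then isolate the estimates on structure constants that our construction requires, and
verify them in the two cases of interest.

\subsection{Positive bases}

We work over $\Q$, although any subfield of $\R$ would do.
A general reference for Hopf algebras is~\cite{Mon}.
Write $\varepsilon$ for the counit and $\rDelta h:=\Delta h-h\otimes1-1\otimes h$.
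A basis $B$ of a Hopf algebra is \demph{positive} if $1\in B$, the counit vanishes on
$B\setminus\{1\}$, and the product and coproduct have nonnegative structure constants in $B$.
No condition is placed on the antipode, which negates primitive elements.
(Such a basis is ``nearly positive'' in the language of~\cite{LYZ}.)

A graded Hopf algebra $H=\bigoplus_{N\geq0}H_N$ is \demph{graded connected} if $H_0=\Q$, and it
has \demph{polynomial growth} if $\dim H_N$ is bounded by a polynomial in $N$.
Write $H[x]:=H\otimes\Q[x]$, where $x$ is primitive.
More generally, a Hopf algebra $A$ is \demph{connected} if its coradical filtration
$A_{(0)}\subseteq A_{(1)}\subseteq\dotsb$ begins with $A_{(0)}=\Q$.
A graded connected Hopf algebra of polynomial growth is connected and has finite
Gelfand--Kirillov (GK) dimension.

\begin{prop}[\cite{MM,Zhu}]\label{prop:gr}
 If $A$ is a connected Hopf algebra of finite GK dimension, then the graded algebra $\gr A$
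 associated to its coradical filtration is a polynomial algebra on finitely many homogeneous
 variables.
\end{prop}

Indeed, $\gr A$ is a commutative graded connected Hopf algebra~\cite[Proposition~6.4]{Zhu}, so it
is polynomial by Leray's theorem~\cite[Theorem~7.5]{MM}, and its GK dimension is at most that of
$A$~\cite[Lemma~6.5]{KL}.

\subsection{Frames}

Let $x$ be a central primitive element of a Hopf algebra $A$.
Suppose that $E=\{1\}\sqcup E_+$ is a basis of $A$ as a $\Q[x]$-module, that $\varepsilon$
vanishes on $E_+$, and that each $e\in E_+$ has a positive integer \demph{level} $|e|$.
Set $|1|:=0$.
We call $E$ a \demph{frame} if the following conditions hold for some integer $R\geq1$.
\begin{enumerate}
 \item[$(i)$]
  For $N\geq1$, at most $(2N)^R$ elements of $E$ have level $N$.

 \item[$(ii)$]
  Let $e,f\in E_+$ and $N=|e|+|f|$.
  If $gx^a$ occurs in $ef$ with coefficient $c\neq0$, then $\ell:=N-|g|$ is nonnegative,
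  $a\leq R\ell$, and $|c|\leq(2N)^{R\ell}$.

 \item[$(iii)$]
  Let $g\in E_+$ and $N=|g|$.
  If $ex^a\otimes fx^b$ occurs in $\rDelta g$ with coefficient $c\neq0$, then
  $\ell:=N-|e|-|f|$ is nonnegative, $a+b\leq R\ell$, and
  $|c|\leq\binom{|e|+|f|}{|e|}(2N)^{R\ell}$.
\end{enumerate}
The number $\ell$ is the \demph{loss} of the term, and the frame is \demph{lossless} if every
term has loss zero.
A term of loss zero in $(iii)$ has $a=b=0$, and so $e,f\in E_+$.

In the next two proofs, the \demph{mass} of a linear combination is the sum of the absolute
values of its coefficients.

\begin{lemma}\label{lem:graded_frame}
 If $H$ is graded connected of polynomial growth, then $H$ has a homogeneous basis which is a
 lossless frame for $H[x]$, with level equal to degree.
\end{lemma}

\begin{proof}
 Choose homogeneous algebra generators of positive degree, finitely many in each degree, and call
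 their products words.
 Proceeding by degree, rescale each generator $z$ so that $\rDelta z$ is a combination, of mass at
 most $1$, of tensors of two words.
 For a word of degree $N$, the component of its coproduct in $H_p\otimes H_{N-p}$ is then such a
 combination of mass at most $\binom Np$.
 Indeed, this holds for generators, and it passes to products by Vandermonde's identity.

 Finitely many words have degree $N$, and they span $H_N$.
 As in Auerbach's lemma, choose from them a basis whose determinant has the largest absolute value.
 By Cramer's rule, all coordinates of every word in this basis lie in $[-1,1]$.
 The union of these bases satisfies $(ii)$ and $(iii)$ with $\ell=0$, and $(i)$ is polynomial
 growth.
\end{proof}

\begin{lemma}\label{lem:connected_frame}
 If $A$ is connected of finite GK dimension and $x\in A$ is a nonzero central primitive element,
 then $A$ has a frame.
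\end{lemma}

\begin{proof}
 We may take the class of $x$ to be one of the variables in Proposition~\ref{prop:gr}.
 Lift the others to elements $z_1,\dotsc,z_r$ of $\ker\varepsilon$, of coradical degrees
 $\gamma_1,\dotsc,\gamma_r$.
 Let $E$ be the set of ordered monomials in the $z_i$.
 The monomials $ex^a$ of total coradical degree at most $\gamma$ form a basis of $A_{(\gamma)}$.
 Give $z_i$ level $2\gamma_i-1$ and $x$ level $0$, and extend additively to words and to tensors.

 A nonconstant monomial of coradical degree $\gamma$ has level at most $2\gamma-1$.
 The commutator $[z_i,z_j]$ lies in $A_{(\gamma_i+\gamma_j-1)}$, so its terms have level less than
 $|z_i|+|z_j|$.
 The terms of $\rDelta z_i$ are tensors of two nonconstant monomials of total coradical degree at
 most $\gamma_i$, so they have level less than $|z_i|$.
 Let $K\geq1$ bound the mass of each of these finitely many expressions, as well as the total
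 exponent of $x$ in each of their terms.

 A word in the $z_i$ of level at most $N$ can be sorted with at most $N^2$ adjacent
 transpositions.
 Each contributes a correction of mass at most $K$, consisting of words of lower level multiplied
 by powers $x^a$ with $a\leq K$.
 By induction on $\ell$, the terms of loss $\ell$ in the sorted expansion of the word have total
 mass at most $(KN^2)^\ell$ and exponent of $x$ at most $K\ell$.
 This gives $(ii)$ for large $R$, and $(i)$ is clear.

 For $(iii)$, expand $\Delta g$ as the product of $z\otimes1+1\otimes z+\rDelta z$ over the
 letters $z$ of $g$, and then sort both tensor factors.
 Consider the contributions to a term $ex^a\otimes fx^b$ of loss $\ell$.
 As before, $a+b\leq K\ell$.
 The summand $\rDelta z$ is used for $p\leq\ell$ letters, and for given $p$ these choices have
 total mass at most $(KN)^\ell$.
 The other letters are sent left or right, with total levels $u\leq|e|+\ell$ and
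 $u'\leq|f|+\ell$.
 For given $u$, the number of ways to do this is at most
\[
  \binom{u+u'}{u}\ \leq\ \binom{|e|+|f|+2\ell}{|e|+\ell}\ \leq\
  \binom{|e|+|f|}{|e|}(2N)^{2\ell}\,.
\]
 Sorting contributes a factor of at most $(KN^2)^\ell$.
 There are at most $(2N)^2$ pairs $(p,u)$, and only one when $\ell=0$.
 Multiplying these bounds gives $(iii)$ for large $R$.
\end{proof}

\subsection{Falling factorials}

Write $(n)_m:=n(n-1)\dotsb(n-m+1)$.
We will use the identity $(n)_m/(n-k)_m=(n)_k/(n-m)_k$ for $m+k\leq n$, and the inequalities
\begin{equation}\label{eq:binomial}
  \binom{dN}{dp}\ \geq\ \binom Np^{d}
  \qquad\mbox{and}\qquad \binom Np\ \geq\ N
  \qquad(0<p<N,\ d\geq1)\,.
\end{equation}

\begin{lemma}\label{lem:urn}
 If $I,J\geq1$, $L=I+J$, and $1\leq M\leq L$, then
\[
  \sum_{0<m<M}\binom Mm\frac{(I)_m(J)_{M-m}}{(L)_M}\ =\
  1-\frac{(I)_M}{(L)_M}-\frac{(J)_M}{(L)_M}\ \leq\ 4M\,\frac{IJ}{L^2}\,.
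\]
\end{lemma}

\begin{proof}
 Draw $M$ balls in succession from an urn with $I$ red and $J$ blue balls.
 Both sides of the equality are the probability that both colors appear.
 In that event, one of the $M-1$ pairs of consecutive balls has two colors, and each pair does so
 with probability $2IJ/(L(L-1))\leq4IJ/L^2$.
\end{proof}

\section{An Obstruction to Homogeneous Positivity}\label{sec:counter}

No cancellation occurs in a positive basis.
Thus if some component of $\Delta(\beta'\beta'')$ vanishes, then the same component of
$\Delta\beta$ vanishes for every basis element $\beta$ occurring in $\beta'\beta''$.
We play this against a linear relation among commutators.
The argument resembles the use of zero patterns to bound the nonnegative rank of a
matrix~\cite{Yan}.

\begin{theorem}\label{thm:counter}
 There is a graded connected Hopf algebra of polynomial growth that has no homogeneous positive
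 basis, even after extending scalars to $\R$.
\end{theorem}

\subsection{The Hopf algebra}

Let the indices $r,s$ range over $\{0,1,2\}$, and set
\[
  (X_{rs})\ :=\ \begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
\]
The rows and columns of this matrix sum to zero.
Let $\mathfrak g$ be the $20$-dimensional graded vector space spanned by the elements
\[
 \begin{array}{c|cccccc}
  &a_s&b_{rs}\ (r\neq s)&c_r&p_r&u_s&w_s\\\hline
  \mbox{degree}&100+s&90-3r-s&110+3r&190-3r&200-s&300\rule{0pt}{13pt}
 \end{array}
\]
subject to the relation $w_0+w_1+w_2=0$.
Define brackets by
\[
  [a_s,b_{rs}]\ =\ X_{rs}\,p_r\qquad\mbox{and}\qquad[a_s,u_s]\ =\ w_s\,,
\]
with all other pairs commuting.
Every bracket is central, so $\mathfrak g$ is a graded Lie algebra.
Let $H$ be its enveloping algebra, which has polynomial growth.
We declare $a_s$, $b_{rs}$, $c_r$, and $p_r$ to be primitive, and set
\[
  \rDelta u_s\ :=\ \sum_{r\neq s}c_r\otimes b_{rs}
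  \qquad\mbox{and}\qquad
  \rDelta w_s\ :=\ \sum_{r}X_{rs}\,c_r\otimes p_r\,.
\]

\begin{lemma}
 These formulas make $H$ a graded connected Hopf algebra.
\end{lemma}

\begin{proof}
 They preserve degree, and they respect $w_0+w_1+w_2=0$ because the rows of $X$ sum to zero.
 The elements $b_{rs}$, $c_r$, and $p_r$ commute with one another, and the last two kinds are
 central.
 Hence the terms $\rDelta u_s$ and $\rDelta w_s$ contribute to the commutator of the coproducts of
 two generators only in the case
\[
  [\Delta a_s,\Delta u_s]\ =\ w_s\otimes1+1\otimes w_s+\sum_{r\neq s}c_r\otimes[a_s,b_{rs}]
  \ =\ \Delta w_s\,.
\]
 Thus $\Delta$ extends to an algebra map.
 It is coassociative and counital on generators, as $\rDelta u_s$ and $\rDelta w_s$ are sums of
 tensors of primitive elements.
 A graded connected bialgebra has an antipode.
\end{proof}

\subsection{Disjoint supports}

Take the basis of ordered monomials in $H$, with the $a_s$ ordered last.
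For $h\in H_{300}$, let $\psi_r(h)$ be the coefficient of $c_r\otimes p_r$ in $\Delta h$ minus
that of $p_r\otimes c_r$.

\begin{lemma}\label{lem:psi}
 We have $\psi_r(w_s)=X_{rs}$ and $\psi_0+\psi_1+\psi_2=0$.
\end{lemma}

\begin{proof}
 The first claim is clear.
 As the columns of $X$ sum to zero, it remains to see that $\psi_r$ vanishes on the monomials of
 degree $300$ with at least two factors.
 Such a monomial is either a product of primitive elements, whose coproduct is symmetric, or else
 it is $u_sa_s$.
 In the second case,
\[
  \rDelta(u_sa_s)\ =\ u_s\otimes a_s+a_s\otimes u_s+
   \sum_{r\neq s}\bigl(c_ra_s\otimes b_{rs}+c_r\otimes b_{rs}a_s\bigr)\,,
\]
 and no $p_r$ appears in these ordered monomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
 Suppose that $B$ is a homogeneous positive basis of $H\otimes\R$.
 For $\beta\in B$ of degree $300$, let $\omega_s(\beta)$ be the coefficient of $\beta$ in $w_s$.
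 We claim that
 \begin{equation}\label{eq:disjoint}
   \omega_s(\beta)\neq0\quad\Longrightarrow\quad\psi_s(\beta)=0\,.
 \end{equation}
 Since $w_s=a_su_s-u_sa_s$, such a $\beta$ occurs in a product, in some order, of elements
 $\beta',\beta''\in B$ of degrees $100+s$ and $200-s$.
 The element $\beta'$ is a multiple of $a_s$, so it is primitive.
 For the coproduct of this product to have a tensor factor of degree $110+3s$, the coproduct
 $\Delta\beta''$ would need a tensor factor of degree $10+2s$ or $90-4s$.
 But $H$ is zero in degrees $10$, $12$, $14$, $82$, $86$, and $90$.
 By positivity, $\Delta\beta$ has no tensor factor of degree $110+3s$ either.
 This is the degree of $c_s$, which proves~\eqref{eq:disjoint}.

 Thus the vectors $(\omega_s(\beta))_s$ and $(\psi_s(\beta))_s$ in $\R^3$ have disjoint supports.
 Each has coordinate sum zero, so it either vanishes or has at least two nonzero coordinates.
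 Hence one of the two vanishes.
 By Lemma~\ref{lem:psi},
\[
  X_{rs}\ =\ \psi_r(w_s)\ =\ \sum_{\beta}\omega_s(\beta)\,\psi_r(\beta)\ =\ 0
\]
 for all $r$ and $s$, a contradiction.
\end{proof}

\section{The Simplices $S_n$}\label{sec:simplices}

The obstruction of Section~\ref{sec:counter} uses gaps in the grading.
One variable of small degree fills these gaps, and we show that no other obstruction remains.

\begin{theorem}\label{thm:stable}
 Let $H$ be a graded connected Hopf algebra of polynomial growth.
 For every sufficiently large $d$, the Hopf algebra $H[x]$, graded with $x$ in degree $1$ and
 $H_N$ in degree $2dN$, has a homogeneous positive basis.
 If $v,v',v''$ in this basis have degrees $i$, $j$, and $i+j$ with $i,j\geq1$, then the
 coefficients of $v''$ in $vv'$ and of $v\otimes v'$ in $\Delta v''$ are strictly positive.
\end{theorem}

We carry out the construction for any Hopf algebra $A$ with a frame $E$, as we will need this
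generality in Section~\ref{sec:inhom}.

\subsection{Weights and coordinates}

Fix a positive integer $d$ so large that
\begin{equation}\label{eq:d}
  10^6\,d^3\,(2N)^{3R+7}\ \leq\ N^{d-1}\qquad\mbox{for all }N\geq2\,.
\end{equation}
The case $N=2$ shows that $d\geq6R+15$.
For $e\in E$, put $m_e:=d|e|$.
Give $ex^a$ the \demph{weight} $2m_e+a$, and let $A_n$ be the span of the elements $ex^a$ of
weight $n$.
Then $A=\bigoplus_nA_n$ as a vector space, $A_0=\Q$, and $\varepsilon$ vanishes on $A_n$ for
$n\geq1$.
Set $E(n):=\{e\in E_+\mid2m_e\leq n\}$.
The elements
\[
  y^n_e\ :=\ (n)_{m_e}\,e\,x^{n-2m_e}\qquad\bigl(e\in E(n)\cup\{1\}\bigr)
\]
form a basis of $A_n$, with $y^n_1=x^n$.
The scalar $(n)_{m_e}$ divides the binomial coefficients of $\Delta x^n$ between the product and
the coproduct, as the next two formulas show.

Write $m=m_e$, $m'=m_f$, and $M=m_g$.
If $n=i+j$, then a term $c\,gx^a$ of $ef$ of loss $\ell$ contributes
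\begin{equation}\label{eq:prod}
  c\,\frac{(i)_m\,(j)_{m'}}{(n-k)_M}\;y_g^{n-k}\,,\qquad k:=2d\ell-a\,,
\end{equation}
to the product $y^i_e\,y^j_f$.
For $v\in A_n$ and any $i,j\geq1$, let $\Delta_{ij}v$ be $i!\,j!/n!$ times the component of
$\Delta v$ in $A_i\otimes A_j$.
A term $c\,ex^a\otimes fx^b$ of $\Delta g$ of loss $\ell$ contributes
\begin{equation}\label{eq:coprod}
  c\,\frac{(i-m)_{m+a}\,(j-m')_{m'+b}}{(n-M)_M}\;y^i_e\otimes y^j_f\,,\qquad k:=2d\ell-a-b\,,
\end{equation}
to $\Delta_{ij}y^n_g$ when $i+j=n-k$, $i\geq2m+a$, and $j\geq2m'+b$, and it contributes nothing
otherwise.
Thus terms of loss zero preserve weight, while terms of loss $\ell\geq1$ lower it by
\begin{equation}\label{eq:drop}
  k\ \geq\ (2d-R)\,\ell\ >\ d\,.
\end{equation}

For $e\in E_+$, set $\lambda_e:=1/\bigl(100\,d\,(2|e|)^{R+3}\bigr)$.
By condition $(i)$,
\[
  \sigma\ :=\ \sum_{e\in E_+}m_e\lambda_e\ \leq\ \sum_{N\geq1}\frac1{800N^2}\ <\ \frac1{400}\,.
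\]
For $n\geq1$, define the simplex
\[
  S_n\ :=\ \Bigl\{\,x^n+\sum_{e\in E(n)}t_e\,y^n_e\ \Bigm|\
     t_e+\lambda_e\geq0\ \mbox{ for all $e$,\ \ and }\sum_{e\in E(n)}(t_e+\lambda_e)\leq1\Bigr\}\,.
\]
It contains $x^n$, and its points satisfy $|t_e|\leq1$.
Its vertices
\[
  v^n_1\ :=\ x^n-\sum_{e\in E(n)}\lambda_e\,y^n_e
  \qquad\mbox{and}\qquad v^n_e\ :=\ v^n_1+y^n_e\quad(e\in E(n))
\]
form a basis of $A_n$.

\begin{example}
 Let $A=\Q[x,z]$ with $z$ primitive, and take the powers of $z$ as the frame, with $|z|=1$.
 For $n<2d$, the simplex $S_n$ is the point $x^n$.
 For $2d\leq n<4d$, it is the segment with endpoints
\[
  x^n-\lambda_z\,(n)_d\,zx^{n-2d}\qquad\mbox{and}\qquad x^n+(1-\lambda_z)\,(n)_d\,zx^{n-2d}\,.
\]
\end{example}

Rescale the basis dual to the vertices so that each of its elements takes the value $1$ on $x^n$.
These \demph{facet functionals} are given, at $u=t_1x^n+\sum_{e\in E(n)}t_ey^n_e$, by
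\[
  \varphi_e(u)\ =\ t_1+\frac{t_e}{\lambda_e}\quad(e\in E(n))
  \qquad\mbox{and}\qquad
  \varphi_1(u)\ =\ t_1-\frac1{1-\Lambda_n}\sum_{e\in E(n)}t_e\,,
\]
where $\Lambda_n:=\sum_{e\in E(n)}\lambda_e\leq\sigma$.
Put $\lambda_1:=1$ and $\|u\|:=\max|t_e|/\lambda_e$, the maximum over $e\in E(n)\cup\{1\}$.
Similarly, for $U=\sum t_{ef}\,y^i_e\otimes y^j_f$, put
$\|U\|:=\max|t_{ef}|/(\lambda_e\lambda_f)$.
Every facet functional $\varphi$ has $\sum_e\lambda_e|\varphi(y^n_e)|\leq2$, and so
\begin{equation}\label{eq:norm}
  |\varphi(u)|\ \leq\ 2\|u\|\qquad\mbox{and}\qquad
  |(\varphi\otimes\varphi')(U)|\ \leq\ 4\|U\|\,.
\end{equation}

For the rest of this section, let $i,j\geq1$ and $n=i+j$.
Set $q:=i/n$ and $\theta:=ij/n^2$, so that $q^2+(1-q)^2=1-2\theta$.

\subsection{The product}

\begin{lemma}\label{lem:top_product}
 If $v\in S_i$ and $v'\in S_j$, then the component of $vv'$ in $A_n$ lies in the relative
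 interior of $S_n$.
\end{lemma}

\begin{proof}
 Let $t_g$ and $t'_g$ be the coordinates of $v$ and $v'$, extended by zero to $g\in E(n)$.
 By~\eqref{eq:prod}, the component is $x^n+\sum_gt''_g\,y^n_g$, where
\[
  t''_g\ =\ \rho_gt_g+\rho'_gt'_g+r_g\,,\qquad
  \rho_g:=\frac{(i)_{m_g}}{(n)_{m_g}}\leq q^2\,,\qquad
  \rho'_g:=\frac{(j)_{m_g}}{(n)_{m_g}}\leq(1-q)^2\,.
\]
 Here $r_g$ collects the contributions of the pairs $e,f\in E_+$ with $|e|+|f|=N:=|g|$.
 It is zero when $N=1$.
 Otherwise, there are at most $N(2N)^{2R}$ such pairs.
 By $(ii)$, Lemma~\ref{lem:urn}, and~\eqref{eq:binomial}, each contributes at most
 $4dN\theta/N^d$ in absolute value.
 Thus $|r_g|\leq\theta\lambda_g$, by~\eqref{eq:d}.
 Now
 \begin{equation}\label{eq:shift}
  t''_g+\lambda_g\ =\ \rho_g(t_g+\lambda_g)+\rho'_g(t'_g+\lambda_g)
     +(1-\rho_g-\rho'_g)\lambda_g+r_g\ \geq\ 2\theta\lambda_g-\theta\lambda_g\ >\ 0\,.
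 \end{equation}

 Next, sum the four terms in~\eqref{eq:shift} over $g\in E(n)$.
 Those $g\notin E(i)$ have $2m_g>i$, so their $\lambda_g$ sum to at most $2\sigma/i$.
 The first sum is therefore at most $q^2(1+2\sigma/i)\leq q^2+2\sigma\theta$.
 Likewise, the second is at most $(1-q)^2+2\sigma\theta$.
 The third is at most $4\sigma\theta$ by Lemma~\ref{lem:urn}, and the fourth is at most
 $\sigma\theta$.
 The total is at most $1-2\theta+9\sigma\theta<1$.
\end{proof}

\subsection{The coproduct}

For $v=x^n+\sum_gt_g\,y^n_g\in S_n$, define its \demph{restriction} to weight $i$ by
\[
  v|_i\ :=\ x^i+\sum_{g\in E(i)}\pi_g\,t_g\,y^i_g\,,\qquad\mbox{where}\quad
  \pi_g:=\frac{(i-m_g)_{m_g}}{(n-m_g)_{m_g}}\ \leq\ q^2\,.
\]

\begin{lemma}\label{lem:restriction}
 For $v\in S_n$ and every facet functional $\varphi$ on $A_i$, we have
\[
  \varphi(v|_i)\ \geq\ 1-q^2-\theta/4\ \geq\ 1-q\,.
\]
\end{lemma}

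\begin{proof}
 For $e\in E(i)$, we have $\varphi_e(v|_i)=1+\pi_et_e/\lambda_e\geq1-q^2$.

 To treat $\varphi_1$, we first note that $q^2-\pi_g\leq4m_g\theta$ for $g\in E(i)$.
 When $q\leq\frac12$, this holds because $q^2\leq\theta$.
 When $q>\frac12$, observe that $1-\pi_g$ is the probability that a random $m_g$-subset of a set
 of size $n-m_g\geq n/2$ meets a fixed subset of size $j$.
 It is therefore at most $2m_g(1-q)\leq4m_g\theta$.
 Summing over $g\in E(i)$, we obtain
\[
  \sum\pi_gt_g\ =\ \sum\pi_g(t_g+\lambda_g)-\sum\pi_g\lambda_g\ \leq\
  q^2-\sum\pi_g\lambda_g\ \leq\ q^2(1-\Lambda_i)+4\sigma\theta\,.
\]
 Hence $\varphi_1(v|_i)\geq1-q^2-\theta/4$.
 The second inequality holds because $1-q^2=1-q+\theta$.
\end{proof}

\begin{lemma}\label{lem:top_coproduct}
 If $v\in S_n$, then $\Delta_{ij}v=\sum\kappa_{w,w'}\,w\otimes w'$, a sum over the vertices $w$ of
 $S_i$ and $w'$ of $S_j$, where every $\kappa_{w,w'}>0$.
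 Moreover,
\[
  \sum\kappa_{w,w'}=1\,,\qquad\sum\kappa_{w,w'}\,w=v|_i\,,\qquad\mbox{and}\qquad
  \sum\kappa_{w,w'}\,w'=v|_j\,.
\]
\end{lemma}

\begin{proof}
 By~\eqref{eq:coprod},
 \begin{equation}\label{eq:top_coproduct}
  \Delta_{ij}v\ =\ v|_i\otimes x^j+x^i\otimes v|_j-x^i\otimes x^j+U\,,
 \end{equation}
 where $U$ is a combination of the $y^i_e\otimes y^j_f$ with $e\in E(i)$ and $f\in E(j)$.
 Fix such $e,f$ and put $N=|e|+|f|$.
 At most $(2N)^R$ elements $g$ contribute to the coefficient of $y^i_e\otimes y^j_f$.
 Apply Lemma~\ref{lem:urn} with $I=i-m_e$, $J=j-m_f$, and $M=dN$, noting that $I+J\geq n/2$.
 Together with $(iii)$ and~\eqref{eq:binomial}, it bounds each contribution by
\[
  16\,dN\theta\,\binom N{|e|}\Big/\binom{dN}{d|e|}\ \leq\ 16\,dN\theta/N^{d-1}\,.
\]
 Thus $\|U\|\leq\theta/4$, by~\eqref{eq:d}.
 For facet functionals $\varphi,\varphi'$, Lemma~\ref{lem:restriction} and~\eqref{eq:norm} give
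\[
  (\varphi\otimes\varphi')(\Delta_{ij}v)\ \geq\
  1-q^2-(1-q)^2-\theta/2-\theta\ =\ \theta/2\ >\ 0\,.
\]
 The coefficient of $x^i$ in each vertex of $S_i$ is $1$, and likewise for $S_j$.
 Extracting this coefficient from one or both factors of~\eqref{eq:top_coproduct} gives the three
 identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
 Give $A=H[x]$ the lossless frame of Lemma~\ref{lem:graded_frame}.
 Weight is then the grading in the statement.
 By Lemmas~\ref{lem:top_product} and~\ref{lem:top_coproduct}, the unit together with the vertices
 of the simplices $S_n$ is the required basis.
\end{proof}

Combining Theorems~\ref{thm:counter} and~\ref{thm:stable} gives the following.

\begin{corollary}
 A graded connected Hopf algebra with a homogeneous positive basis may have a tensor factor with
 no such basis.
\end{corollary}

\section{Inhomogeneous Positive Bases}\label{sec:inhom}

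We now dispense with the additional variable.
The frame of Lemma~\ref{lem:connected_frame} has terms of positive loss, and we must correct for
their signs.

\begin{theorem}\label{thm:main}
 A connected Hopf algebra of finite GK dimension that contains a nonzero central primitive element
 has a positive basis.
\end{theorem}

\begin{corollary}\label{cor:main}
 Every graded connected Hopf algebra of polynomial growth has a positive basis.
\end{corollary}

\begin{proof}
 Let $H\neq\Q$ be such a Hopf algebra.
 Its primitive elements form a nonzero graded subspace, which is finite-dimensional by
 Proposition~\ref{prop:gr}.
 Let $x\neq0$ be a homogeneous primitive element of the largest degree.
 If $h$ were homogeneous of least degree with $[x,h]\neq0$, then $[x,h]$ would be primitive of
 larger degree than $x$.
 Thus $x$ is central, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Translated simplices}

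Let $A$ have a frame, and keep the notation of Section~\ref{sec:simplices}.
Let $W_k$, for $k>d$, be positive rational numbers, to be chosen below.
Set $h(n,k):=W_k\,(n)_{k-1}$ when $d<k<n$, and $h(n,k):=0$ otherwise.
For $n\geq1$, define
\[
  \eta_n\ :=\ \sum_kh(n,k)\,x^{n-k}\,.
\]
Let $B$ consist of $1$ and the vertices of the translated simplices $S_n-\eta_n$.
This is a basis of $A$, as the terms of $\eta_n$ have weight less than $n$, and $\varepsilon$
vanishes on $B\setminus\{1\}$.
Let $C$ be the cone of nonnegative linear combinations of $B\setminus\{1\}$.

Clearly $S_n-\eta_n\subset C$.
Since $x^{n-k}\in S_{n-k}$, induction on $n$ shows that $\eta_n\in C$, and hence that
$S_n\subset C$.
Thus an element of $A_n$ lies in $C$ if every facet functional is nonnegative on it.
Likewise, an element of $A_i\otimes A_j$ lies in the cone $C\otimes C$ spanned by tensors of
elements of $C$ if every $\varphi\otimes\varphi'$ is nonnegative on it.

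The translation has to absorb the terms of positive loss, which we now bound.
The constants implied by $O(\,\cdot\,)$ depend only on $k$, $d$, and $R$.

\begin{lemma}\label{lem:error}
 Let $k>d$ and $i,j\geq1$.
 \begin{enumerate}
  \item[$(a)$] If $v\in S_i$, $v'\in S_j$, and $n=i+j>k$, then the component $(vv')_{n-k}$ of $vv'$
        in $A_{n-k}$ satisfies $\|(vv')_{n-k}\|=O(n^{k-2})$.
  \item[$(b)$] If $v\in S_n$ and $n=i+j+k$, then $\|\Delta_{ij}v\|=O(1/n)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Every element $e\in E$ that is involved lies in $E(n)\cup\{1\}$.
 This set has at most $n^{R+1}$ elements, and they satisfy $2|e|\leq n$ and
 $1/\lambda_e=O(n^{R+3})$.
 By~\eqref{eq:drop}, the losses that occur satisfy $1\leq\ell\leq k/(2d-R)$.

 For $(a)$, consider a contribution~\eqref{eq:prod}, in which $m+m'=M+d\ell$.
 We have $(i)_m(j)_{m'}\leq(n)_{m+m'}\leq n^{d\ell}(n)_M$.
 Since $n-k\geq2M$, we also have
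\[
  \frac{(n)_M}{(n-k)_M}\ =\ \frac{(n)_k}{(n-M)_k}\ \leq\ 2^k\,.
\]
 By $(ii)$, the coefficient in~\eqref{eq:prod} is $O(n^{(d+R)\ell})$.
 Summing over $e,f$ and dividing by $\lambda_g$ adds $3R+5$ to the exponent.
 As $d\geq5R+7$, the resulting exponent is at most $(2d-R)\ell-2\leq k-2$.

 For $(b)$, consider a contribution~\eqref{eq:coprod}.
 Put $\mu:=m+m'=M-d\ell$ and $L:=i+j-\mu$.
 Since $\binom{|e|+|f|}{|e|}\leq\binom{\mu}{m}$, condition $(iii)$ and Vandermonde's identity give
\[
  |c|\,(i-m)_{m+a}\,(j-m')_{m'+b}\ \leq\ n^{R\ell+a+b}\,(L)_\mu\,.
\]
 The denominator factors as $(n-M)_M=(n-M)_{d\ell}\,(L-a-b)_\mu$.
 As $L-\mu\geq a+b$,
\[
  \frac{(L)_\mu}{(L-a-b)_\mu}\ =\ \frac{(L)_{a+b}}{(L-\mu)_{a+b}}\ \leq\ n^{a+b}\,.
\]
 Also $1/(n-M)_{d\ell}=O(n^{-d\ell})$, because $n-M\geq n/2\geq d\ell$.
 The coefficient in~\eqref{eq:coprod} is therefore $O(n^{(3R-d)\ell})$.
 Summing over $g,a,b$ and dividing by $\lambda_e\lambda_f$ adds $3R+7$ to the exponent.
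 As $d\geq6R+8$, the resulting exponent is at most $-1$.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 By Lemma~\ref{lem:connected_frame}, the Hopf algebra has a frame.
 We show that $B$ is positive when each $W_k$ is large enough in terms of its predecessors.

 {\em Product.\,}
 Let $v\in S_i$ and $v'\in S_j$, and put $n=i+j$ and $\theta=ij/n^2\geq1/(2n)$.
 By Lemma~\ref{lem:top_product}, the component $v''$ of $vv'$ in $A_n$ lies in $S_n$.
 There is no component of weight zero, as $\varepsilon(vv')=0$.
 Thus
\[
  (v-\eta_i)(v'-\eta_j)\ =\ (v''-\eta_n)\ +\ \eta_i\eta_j\ +\sum_{d<k<n}u_k\,,
\]
 where $u_k\in A_{n-k}$ is given by
 \begin{align*}
  u_k\ =\ \ &\bigl(h(n,k)-h(i,k)-h(j,k)\bigr)\,x^{n-k}\ +\ (vv')_{n-k}\\
   &-\ h(i,k)\,x^{i-k}(v'-x^j)\ -\ h(j,k)\,(v-x^i)\,x^{j-k}\,.
 \end{align*}
 Both $v''-\eta_n$ and $\eta_i\eta_j$ lie in $C$, so it suffices to show that $u_k$ does.

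 Write $h=h(n,k)$.
 Since $h(i,k)\leq(i/n)^2h$ and $h(j,k)\leq(j/n)^2h$, the coefficient in the first term of $u_k$
 is at least $2\theta h$.
 The third term vanishes unless $k<i$.
 In that case, let $f\in E(j)$, $m=m_f$, and $N=|f|+1$.
 The coefficient of $y_f^{n-k}$ in the third term has absolute value at most
\[
  h\,\frac{(i)_{k-1}\,(j)_m}{(n)_{k-1}\,(n-k)_m}\ \leq\
  2h\,\frac{(i)_{k-1}\,(j)_m}{(n)_{k-1+m}}\ \leq\
  8\theta h\,\frac{k-1+m}{\binom{k-1+m}{m}}\ \leq\ 8\theta h\,\frac{dN}{N^d}\,.
\]
 The first inequality uses $n-k\geq2m$, and the second is Lemma~\ref{lem:urn}.
 The third follows from~\eqref{eq:binomial}, as $(a+m)/\binom{a+m}m$ is nonincreasing in $a$ and
 $k-1\geq d$.
 By~\eqref{eq:d}, the third term has norm at most $\theta h/8$, and by symmetry so does the fourth.
 For any facet functional $\varphi$, the bounds~\eqref{eq:norm} and Lemma~\ref{lem:error}$(a)$ now
 give
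\[
  \varphi(u_k)\ \geq\ \tfrac32\,\theta h-2\|(vv')_{n-k}\|\ \geq\
  \tfrac34\,W_k\,(n-1)_{k-2}\ -\ O(n^{k-2})\,.
\]
 This is nonnegative for all $n>k$ once $W_k$ exceeds a constant depending only on $k$, $d$, and
 $R$.

 {\em Coproduct.\,}
 Let $v\in S_n$.
 For $i',j'\geq1$ with $i'+j'=n$, Lemma~\ref{lem:top_coproduct} shows that
 \begin{align*}
  T_{i'j'}\ :=\ &\ \Delta_{i'j'}v-\eta_{i'}\otimes v|_{j'}-v|_{i'}\otimes\eta_{j'}
      +\eta_{i'}\otimes\eta_{j'}\\
   =\ &\ \sum\kappa_{w,w'}\,(w-\eta_{i'})\otimes(w'-\eta_{j'})
 \end{align*}
 lies in $C\otimes C$.
 It suffices to show the same for
\[
  \rDelta(v-\eta_n)\ -\sum_{i'+j'=n}\binom n{i'}\,T_{i'j'}\,.
\]
 The components of this difference lie in the spaces $A_i\otimes A_j$ with $i,j\geq1$ and
 $k:=n-i-j>d$.
 Since $h(i+k,k)=W_k\,(i+k)!/(i+1)!$, such a component is $n!/(i!\,j!)$ times
 \begin{align*}
  U_{ij}\ :=\ \ &\frac{W_k}{i+1}\,x^i\otimes v|_j\ +\ \frac{W_k}{j+1}\,v|_i\otimes x^j
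      \ +\ \Delta_{ij}v\\
   &-\ \Bigl(\frac{W_k}{i+j+1}+\frac{V_k}{(i+1)(j+1)}\Bigr)\,x^i\otimes x^j\,.
 \end{align*}
 Here $V_k:=\sum W_{k'}W_{k''}$, summed over $k'+k''=k$ with $k',k''>d$.

 Let $\varphi,\varphi'$ be facet functionals on $A_i$ and $A_j$.
 By Lemma~\ref{lem:restriction},
\[
  \frac{\varphi'(v|_j)}{i+1}\ \geq\ \frac{i+k}{n\,(i+1)}\ \geq\ \frac1{i+j+1}
  \qquad\mbox{and}\qquad
  \frac{\varphi(v|_i)}{j+1}\ \geq\ \frac{j+k}{n\,(j+1)}\ \geq\ \frac1n\,.
\]
 Also $(i+1)(j+1)\geq n-k+1\geq n/k$.
 With~\eqref{eq:norm} and Lemma~\ref{lem:error}$(b)$, we obtain
\[
  n\,(\varphi\otimes\varphi')(U_{ij})\ \geq\ W_k-k\,V_k-O(1)\,.
\]
 The number $V_k$ involves only those $W_{k'}$ with $k'<k$.
 We may therefore choose $W_{d+1},W_{d+2},\dotsc$ in turn so that this bound and the bound for the
 product are both nonnegative.
 Then $B$ is a positive basis.
\end{proof}

Theorem~\ref{thm:main} applies to $A[x]$ for every connected Hopf algebra $A$ of finite GK
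dimension, graded or not.
Each such $A$ is thus a tensor factor of a connected Hopf algebra with a positive basis.

\begin{remark}\label{rem:growth}
 Polynomial growth enters the proof of Theorem~\ref{thm:stable} only through condition $(i)$.
 Let $H$ be any graded connected Hopf algebra with finite-dimensional graded pieces, and fix
 $N_0$.
 Condition $(i)$ holds for $N\leq N_0$ when $R$ is large, and the argument in weights at most
 $2dN_0$ involves no higher levels.
 Hence, for large $d$, the algebra $H[x]$ has a homogeneous basis whose structure constants are
 nonnegative through degree $2dN_0$, which is the degree of $H_{N_0}$.
 Here $d$ depends on $N_0$.
 We do not know whether Theorem~\ref{thm:stable} or Corollary~\ref{cor:main} holds without a
 hypothesis on growth.
\end{remark}

\end{document}
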